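# $L^2$-extension indices of singular metrics, and the failure of $L^2$ extension under Griffiths positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inayama showed that sharper-than-optimal $L^2$-extension estimates force lower curvature bounds for smooth metrics over planar domains. Liu and Xu extended this to smooth metrics in all dimensions. We remove the smoothness assumption in every dimension and rank. We prove that the converse holds at every scale, with the best constant, if the dimension or the rank is one. In all other cases Griffiths positivity implies no uniform extension estimate at all. Finally, we compute the exact limit of the index for every plurisubharmonic weight.

## 1. Introduction

### Notation

Let $\Omega\subset\mathbb C^n$ be a domain and $E\to\Omega$ a holomorphic vector bundle of rank $r$. We work on convex sets, where such bundles are trivial, so we take $E=\Omega\times\mathbb C^r$. The unit ball is $B$, and $\operatorname{avg}_U$ is the Lebesgue mean over $U$.

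A *shape* is a bounded convex domain $P\subset\mathbb C^n$ invariant under $z\mapsto e^{i\vartheta}z$. A *cylinder* is a unitary image of a product (disc)$\times$(ball) centred at $0$; for $n=1$ it is a disc. Averaging over circles gives the sub-mean inequality on shapes for plurisubharmonic (psh) functions. For $\psi\in C^2$ with Levi form $\operatorname{Lev}_a\psi(z)=\sum\psi_{j\bar k}(a)z_j\bar z_k$, it also gives
$$\operatorname{avg}_{a+tP}\psi-\psi(a)=t^2\operatorname{avg}_P\operatorname{Lev}_a\psi+o(t^2).\tag{1}$$

A *singular metric* $h$ is given by semipositive Hermitian forms $h^*(z)$ on the fibres of $E^*$ such that $|u|_{h^*}$ is upper semicontinuous for each local holomorphic section $u$ of $E^*$. We put
$$|\xi|_h^2=\sup_{u\in E_z^*}\big(2\operatorname{Re}u(\xi)-|u|^2_{h^*}\big)\in[0,\infty].$$
For $r=1$ this means $h=e^{-\varphi}$ with $\varphi$ upper semicontinuous. If $a+\overline P\subset\Omega$ and $0<|\xi|_{h(a)}<\infty$, the *$L^2$-extension index* is
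$$L_h(a,P,\xi)=\inf\left\{\frac{\operatorname{avg}_{a+P}|s|_h^2}{|\xi|^2_{h(a)}}:\ s\in\mathcal O(a+P,E),\ s(a)=\xi\right\}.$$
In rank one we write $L_\varphi(a,P)$.

Let $\theta=(\theta_a)_{a\in\Omega}$ be a continuous field of Hermitian forms on $\mathbb C^n$. We write $\Theta_h\ge\theta$ if $\log|u|^2_{h^*}-q$ is psh on $U$ (possibly $\equiv-\infty$) whenever $u\in\mathcal O(U,E^*)$ and $q$ is a constant Hermitian form with $q\le\theta$ on $U$. For smooth $h$ this is the Griffiths inequality $i\Theta_h\ge\theta\otimes\mathrm{Id}$.

We consider the following condition at a point $a$:
$$\limsup_{t\to0}\frac{-\log L_h(a,tP,\xi)}{t^2}\ \ge\ \operatorname{avg}_P\theta_a\quad\text{for all cylinders }P\text{ and all }\xi\text{ as above}.\tag{I}$$

### Best previously known results

* Psh weights and smooth Nakano semipositive metrics satisfy $L_h\le1$ on cylinders (Błocki [Bl], Guan–Zhou [GZ]). Weight-dependent sharpenings are due to Hosono, Kikuchi and Xu–Zhou.
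* The *optimal $L^2$-extension property*, $L_h\le1$ on all cylinders, implies $\Theta_h\ge0$, also for singular metrics ([DNW], [DNWZ]; compare [HPS]). This result is qualitative.
* For **smooth** $h$ and $n=1$, Inayama [In] proved that $L_h(a,tB,\xi)\le e^{-g_a(t)t^2}$, with $g_a\ge0$ lower semicontinuous, forces curvature at least $2g_a(0)$ at $a$. He also proved a converse on **sufficiently small** discs, with an $\varepsilon$-loss.
* Liu–Xu [LX] extended this equivalence to smooth metrics and small cylinders in all dimensions. They also characterized flatness by $L_h\equiv1$ for singular metrics, settling Inayama's conjecture.

This account, and the claims of novelty below, rest on my recollection of the literature.

### New results

**Theorem A.** *Let $n,r$ be arbitrary, $h$ a singular metric, and $\theta$ continuous, of any sign. If (I) holds at every point, then $\Theta_h\ge\theta$. If $h$ is smooth and (I) holds at one point $a$, then $i\Theta_h(a)\ge\theta_a\otimes\mathrm{Id}$ in the sense of Griffiths.*

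Since $\operatorname{avg}_B|z|^2=1/2$ for $n=1$, taking $\theta_a=2g_a(0)|z|^2$ recovers Inayama's main theorems. Theorem A needs no smoothness. It uses the estimate only along a sequence of scales, which may depend on $a$, $P$ and $\xi$.

**Theorem B.** *Let $h$ be a singular metric, and suppose $n=1$ or $r=1$.*

1. *If $\Theta_h\ge q$ for a constant form $q\ge0$, then for every shape $P$ with $a+\overline P\subset\Omega$,*
$$L_h(a,P,\xi)\le\operatorname{avg}_Pe^{-q}.\tag{2}$$
*Equality holds for $h=e^{-q(z-a)}\mathrm{Id}$.*
2. *For continuous $\theta\ge0$, we have $\Theta_h\ge\theta$ if and only if (I) holds everywhere.*

For example, when $n=1$ and $\theta=c|z|^2$ with $c>0$, condition (I) improves itself to $L_h(a,tB,\xi)\le(1-e^{-ct^2})/(ct^2)$ on every disc. Radial cases of (2) can also be derived from [GZ], and its proof uses the method of Berndtsson–Lempert [BL].

The restriction on $(n,r)$ in (2) cannot be removed.

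**Theorem C.** *Let $n\ge2$, $r\ge2$ and $N\in\mathbb N$. There is a smooth Griffiths positive metric $h$ on the trivial rank $r$ bundle over $\mathbb C^n$ with the following property. For every shape $P$ and every $p>0$ there is $t_0$ such that*
$$\big(\operatorname{avg}_{tP}|s|_h^p\big)^{1/p}\ge t^N|s(0)|_h\qquad\text{for all }t\ge t_0\text{ and all }s\in\mathcal O(tP,\mathbb C^r).$$

The metrics $h(tz)e^{-c|z|^2}$ have curvature at least $c|z|^2$, yet their indices on a fixed shape tend to infinity with $t$. So no Ohsawa–Takegoshi estimate with a metric-independent constant holds for Griffiths positive bundles. In particular:

> *Griffiths semipositivity is equivalent to the optimal $L^2$-extension property in dimension $n$ and rank $r$ if and only if $\min(n,r)=1$.*

The last theorem replaces Inayama's inequality by an identity for all psh weights. Let $\varphi\not\equiv-\infty$ be psh, with Siu decomposition $\frac i{2\pi}\partial\bar\partial\varphi=T_0+\sum\nu_j[Z_j]$. Taking traces gives
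$$\mu:=\tfrac1{4\pi}\Delta\varphi=\mu_0+\sum\nu_j\sigma_{Z_j}.$$
Here $\sigma_Z$ is the $(2n-2)$-dimensional area measure on $Z$, and $\mu_0$ charges no proper analytic set. For $n=1$ the $Z_j$ are the atoms of $\mu$. For $0\le c<1$ put
$$Q_{n,c}(x)=\sum_{j=0}^n\binom cj(x-1)^j,\qquad F_n(c)=\int_0^1\log\big(x^{-c}Q_{n,c}(x)\big)\,dx.$$

**Theorem D.** *The following limits hold weakly as measures on $\Omega$ when $t\to0$.*

1. *If there is no divisorial part, then for every shape $P$,*
$$\frac{-\log L_\varphi(\cdot,tP)}{t^2}\,dV\longrightarrow\Delta_P\varphi:=\sum_{j,k}(\operatorname{avg}_Pz_j\bar z_k)\,\varphi_{j\bar k}.$$
2. *In general, with $\{\nu\}$ the fractional part of $\nu$,*
$$\frac{-\log L_\varphi(\cdot,tB)}{\pi t^2}\,dV\longrightarrow\frac{\mu_0}{n+1}+\sum_jF_n(\{\nu_j\})\,\sigma_{Z_j}.$$

For instance, $F_n(0)=0$ and $F_1(c)=(1-c)\big(\frac1c\log\frac1{1-c}-1\big)$. Thus the index detects non-divisorial curvature exactly, however singular it is. It detects divisors through a nonlinear periodic function of their multiplicities.

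I do not decide whether $\Theta_h\ge\theta$ implies (I) for non-smooth $h$ when $n,r\ge2$.

## 2. Proof of Theorem A

The first lemma is the Jensen argument of [GZ], [HPS] and [DNWZ].

**Lemma 1.** *Let $u$ be a holomorphic section of $E^*$ near $a+\overline P$, and suppose $v=\log|u|^2_{h^*}$ is finite at $a$. There is a unit vector $\xi\in E_a$, independent of $P$, with*
$$-\log L_h(a,P,\xi)\le\operatorname{avg}_{a+P}v-v(a).$$

*Proof.* Take $\xi=h^*(\cdot,u(a))/|u(a)|_{h^*}$. Then $|\xi|_h=1$ and $u(a)(\xi)=|u(a)|_{h^*}$.

If $L_h=\infty$ there is nothing to prove. Otherwise let $s$ be an $L^2$ extension of $\xi$. Almost everywhere,
$$\log|u(s)|^2\le v+\log|s|_h^2,$$
and all three terms have integrable positive parts. The left side is psh and equals $v(a)$ at $a$. The sub-mean inequality and Jensen's inequality give
$$v(a)\le\operatorname{avg}_{a+P}v+\log\operatorname{avg}_{a+P}|s|_h^2.$$
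Take the infimum over $s$. ∎

We now use test functions, as in the Blaschke–Privalov theorem and in viscosity theory. Assume (I) at $a$. Let $\psi\in C^2$ satisfy $\psi\ge v$ near $a$ and $\psi(a)=v(a)$. Lemma 1 and (1) give
$$-\log L_h(a,tP,\xi)\le t^2\operatorname{avg}_P\operatorname{Lev}_a\psi+o(t^2).$$
Hence $\operatorname{avg}_P(\operatorname{Lev}_a\psi-\theta_a)\ge0$ for every cylinder $P$. Letting $P$ collapse to a disc in an arbitrary complex line, we obtain
$$\operatorname{Lev}_a\psi\ge\theta_a.\tag{3}$$

If $h$ is smooth, take $\psi=v$, with $u(a)\ne0$ arbitrary and $\nabla u(a)=0$. Then (3) is the Griffiths bound at $a$.

Now let $h$ be singular and assume (I) everywhere. Let $q\le\theta$ on $U$, and suppose $w=v-q$ is not psh on $U$. After an affine change of coordinates, there are a disc $\{|z_1|\le1,\ z'=0\}\subset U$ and a harmonic polynomial $H(z_1)$ such that $w-H$ is negative on the boundary circle and positive somewhere inside. For small $\varepsilon>0$, the same holds for
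$$w_1=w-H+\varepsilon(|z_1|^2-1).$$

By upper semicontinuity, $w_1<0$ on $\{|z_1|=1,\ |z'|\le\delta\}$ for some small $\delta>0$. For large $K$, the function $w_1-K|z'|^2$ is then negative on the whole boundary of $\{|z_1|\le1,\ |z'|\le\delta\}$. It therefore has a positive maximum at an interior point $a$.

So $\psi=q+H-\varepsilon|z_1|^2+K|z'|^2+\text{const}$ touches $v$ from above at $a$. In the $z_1$ direction its Levi form is strictly less than $q\le\theta_a$. This contradicts (3). ∎

## 3. Proof of Theorem B

We use the optimal extension theorem ([Bl]; [GZ] for bundles) in the following form.

> Let $\Delta$ be a disc centred at $\tau_0$, let $P$ be a shape, and let $H$ be a smooth Nakano semipositive metric on the trivial bundle near $\overline{\Delta\times P}$. Every holomorphic $L^2$ section $s$ on $\{\tau_0\}\times P$ has a holomorphic extension $S$ with $\operatorname{avg}_{\Delta\times P}|S|_H^2\le\operatorname{avg}_P|s|^2_{H(\tau_0,\cdot)}$.

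**Part 1.** Take $a=0$ and put $g=he^q$, so that $\Theta_g\ge0$.

Suppose first that $g$ is smooth. Since $n=1$ or $r=1$, it is Nakano semipositive. Hence so is
$$H(\tau,z)=g(\tau z)e^{-q(z)},$$
defined for $|\tau|<1+\delta$ and $z$ near $\overline P$. Define a continuous Hermitian metric $\kappa$ over this $\tau$-disc by
$$|\xi|^2_{\kappa(\tau)}=\min\big\{\operatorname{avg}_P|s|^2_{H(\tau,\cdot)}:\ s\in\mathcal O(P,\mathbb C^r),\ s(0)=\xi\big\}.$$

Extend the minimizer at $\tau_0$ to $S$. The section $\tau\mapsto S(\tau,0)$ shows that $L_\kappa\le1$ on every disc. By Theorem A, $\log|u|^2_{\kappa^*(\tau)}$ is subharmonic for each constant $u$.

Since $P$ and $q$ are circle invariant, $\kappa$ depends only on $|\tau|$. Therefore $\kappa^*(1)\ge\kappa^*(0)$. Dualizing, and using the constant section at $\tau=0$, we get
$$|\xi|^2_{\kappa(1)}\le|\xi|^2_{\kappa(0)}\le|\xi|^2_{h(0)}\operatorname{avg}_Pe^{-q}.$$
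As $H(1,\cdot)=h$, this is (2).

For singular $g$ we use the smoothing of Berndtsson–Păun. Put $g_j^*=g^**\chi_{1/j}+j^{-1}\mathrm{Id}$, with radial mollifiers $\chi_{1/j}$. For holomorphic $u$, the function $|u|^2_{g_j^*}$ is psh, so the smooth metric $g_j$ is Griffiths semipositive. For constant $u$, the function $|u|^2_{g^*}$ is psh, so $g_j^*\downarrow g^*$ at every point. Thus $g_j\uparrow g$.

The smooth case gives sections $s_j$ with $s_j(0)=\xi$ and
$$\operatorname{avg}_P|s_j|^2_{g_j}e^{-q}\le|\xi|^2_{h(0)}\operatorname{avg}_Pe^{-q}.$$
By Montel's theorem a subsequence converges to some $s$. Fatou's lemma for each fixed $g_i$, followed by monotone convergence in $i$, gives (2).

For $h=e^{-q}\mathrm{Id}$, circle averaging shows that the constant extension is minimal. So equality holds.

**Part 2.** One direction is Theorem A. Conversely, assume $\Theta_h\ge\theta$, and fix $a$ and $\varepsilon>0$. Near $a$, the metric $he^{-\varepsilon|z-a|^2}$ has curvature at least the constant form $\theta_a$. By (2), for small $t$,
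$$L_h(a,tP,\xi)\le e^{\varepsilon t^2\sup_P|z|^2}\operatorname{avg}_Pe^{-t^2\theta_a}.$$
Letting $t\to0$ and then $\varepsilon\to0$ gives (I), even with $\liminf$ in place of $\limsup$. ∎

## 4. Proof of Theorem C

Griffiths positivity survives small deformations of a bundle, while holomorphic sections need not. We use this to build positive bundles on $\mathbb P^2$ with no sections, even after a large twist. The analogous phenomenon for ample bundles goes back to Gieseker.

**Proposition 2.** *For all $r\ge2$ and $k\ge0$ there is a Griffiths positive bundle $V$ of rank $r$ on $\mathbb P^2$ with $H^0(\mathbb P^2,V(k))=0$.*

*Proof.* Put $l=k+1$, $m=(r+1)(l+1)$ and $d=3m$. Let $S=\mathbb C[x_0,x_1,x_2]$ and $\mathfrak a=(x_0^d,x_1^d,x_2^d)$.

**Step 1: a globally generated bundle.** The Koszul complex of $x_0^d,x_1^d,x_2^d$ splits into two exact sequences of vector bundles,
$$0\to\mathcal O(-d)\to\mathcal O^3\to F\to0,\qquad0\to F\to\mathcal O(d)^3\to\mathcal O(2d)\to0.$$
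Set $G=F\oplus\mathcal O^{r-2}$. It has the presentation
$$0\to\mathcal O(-d)\xrightarrow{\alpha}\mathcal O^{r+1}\to G\to0,\qquad\alpha=(x_0^d,x_1^d,x_2^d,0,\dots,0).\tag{4}$$
Let $\beta_0,\dots,\beta_r$ be the corresponding generating sections. Line bundles on $\mathbb P^2$ have no $H^1$, so
$$H^0(G(i))=\bigoplus_jS_i\,\beta_j\quad(i<d),\qquad H^1(G(i))=(S/\mathfrak a)_{2d+i}\quad(i\in\mathbb Z).$$
These identifications respect multiplication by homogeneous polynomials.

By (4), $H^0((\operatorname{End}G)(-3))$ injects into $H^0(G(-3))^{r+1}=0$. Serre duality gives
$$H^2(\operatorname{End}G)=0.\tag{5}$$

**Step 2: a class that obstructs every section.** Applying $\operatorname{Hom}(\cdot,G)$ to (4) gives an exact sequence
$$H^1(\operatorname{End}G)\to H^1(G)^{r+1}\to H^1(G(d)).$$
The second map is zero, because the entries of $\alpha$ lie in $\mathfrak a$. Hence there is $\eta\in H^1(\operatorname{End}G)$ with
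$$\eta\beta_j=e_j:=x_0^{2m+j(l+1)}x_1^{2m-j(l+1)}x_2^{2m}\in(S/\mathfrak a)_{2d},\qquad0\le j\le r.$$

Multiply $e_j$ by any monomial of degree $l$. All exponents of the product are less than $3m=d$, so the product is nonzero in $S/\mathfrak a$. Its $x_0$-exponent lies in $[2m+j(l+1),\,2m+j(l+1)+l]$, and these intervals are disjoint for different $j$. So all these products are linearly independent, and
$$\eta:H^0(G(l))\to H^1(G(l)),\qquad\sum p_j\beta_j\mapsto\sum p_je_j,\quad\text{is injective.}\tag{6}$$

**Step 3: the deformation.** This step is Kuranishi's construction. Give $G$ the quotient metric from (4), and use the Fubini–Study metrics on $\mathbb P^2$ and $\mathcal O(1)$. Represent $\eta$ by a harmonic form, and let $\mathcal G$ be the Green operator.

For small $\varepsilon$, the inverse function theorem in the Hölder space $C^{1,1/2}$ gives an $\operatorname{End}G$-valued $(0,1)$-form $A_\varepsilon=\varepsilon\eta+O(\varepsilon^2)$ with
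$$A_\varepsilon+\bar\partial^*\mathcal G(A_\varepsilon\wedge A_\varepsilon)=\varepsilon\eta.$$
This form is smooth, because $\bar\partial^*\mathcal G$ gains one derivative.

We are on a surface and (5) holds, so $\bar\partial\bar\partial^*\mathcal G$ is the identity on $(0,2)$-forms. Hence $\bar\partial A_\varepsilon+A_\varepsilon\wedge A_\varepsilon=0$. By the Koszul–Malgrange theorem, $\bar\partial+A_\varepsilon$ defines a holomorphic bundle $G_\varepsilon$.

The bundle $G(1)$ is a quotient of $\mathcal O(1)^{r+1}$, so it is Griffiths positive. Keep the same Hermitian metric on $G_\varepsilon(1)$. Its Chern connection changes by $A_\varepsilon-A_\varepsilon^*$, which tends to $0$ in $C^1$. By compactness of $\mathbb P^2$, the bundle $G_\varepsilon(1)$ is Griffiths positive for small $\varepsilon$.

**Step 4: the sections disappear.** Suppose $H^0(G_{\varepsilon_i}(l))\ne0$ for a sequence $0\ne\varepsilon_i\to0$. Choose smooth sections $s_i$ of $G(l)$ with
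$$\|s_i\|_{L^2}=1,\qquad\bar\partial s_i=-A_{\varepsilon_i}s_i.$$
By the elliptic estimate and Rellich's theorem, a subsequence converges in $L^2$ to some $s\in H^0(G(l))$ of norm one.

The forms $\varepsilon_i^{-1}A_{\varepsilon_i}s_i$ are $\bar\partial$-exact and converge in $L^2$ to $\eta s$. So the closed form $\eta s$ is orthogonal to all harmonic forms, and its class vanishes. This contradicts (6).

Thus $V=G_\varepsilon(1)$ works for small $\varepsilon\ne0$. ∎

**Proof of Theorem C.** Take $(V,h_0)$ from Proposition 2 with $k=N+1$. By Grauert's Oka principle, $V$ is holomorphically trivial on $\mathbb C^2=\{x_0\ne0\}$. For $z=(z',z'')\in\mathbb C^2\times\mathbb C^{n-2}$ put
$$h(z)=\frac{h_0(z')}{1+|z|^2}.$$
This metric is smooth and Griffiths positive on $\mathbb C^n$.

The curvature of $h_0$ is bounded above by $b\,\omega_{FS}\otimes\mathrm{Id}$ for some $b>0$, where $\omega_{FS}=i\partial\bar\partial\log(1+|z'|^2)$. So $h_0(z')(1+|z'|^2)^b$ is Griffiths seminegative. Hence for every holomorphic $s$, the function
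$$v_s=\log|s|_{h_0}+\tfrac b2\log(1+|z'|^2)$$
is psh.

Suppose the theorem fails for some $P$ and $p$. Then there are $t_j\to\infty$ and holomorphic $s_j$ on $t_jP$ with
$$|s_j(0)|_h=1,\qquad\operatorname{avg}_{t_jP}|s_j|_h^p\le t_j^{Np}.$$
Choose $\delta>0$ with $2\delta\overline B\subset P$, and put $R_j=\delta t_j$. On $t_jP$ we have $e^{v_{s_j}}\le Ct_j^{b+1}|s_j|_h$. The sub-mean inequality for $e^{pv_{s_j}}$ on balls of radius $R_j$ gives
$$v_{s_j}\le(b+k)\log R_j+C\quad\text{on }R_j\overline B.$$

Let $M_j(\rho)=\max_{|z'|\le\rho}v_{s_j}(z',0)$. This function is convex in $\log\rho$, and $M_j(1)\ge v_{s_j}(0)=0$. For $1\le\rho\le R_j$ it follows that
$$M_j(\rho)-M_j(1)\le\frac{\log\rho}{\log R_j}\big(M_j(R_j)-M_j(1)\big)\le\Big(b+k+\frac C{\log R_j}\Big)\log\rho.$$

By Montel's theorem, a subsequence of $e^{-M_j(1)}s_j(\cdot,0)$ converges locally uniformly to a holomorphic section $s$ of $V$ on $\mathbb C^2$. It is nonzero, because $\max_{|z'|\le1}v_s=0$.

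For $|z'|\ge1$ we have $v_s\le(b+k)\log|z'|$, and hence $|s|_{h_0}\le|z'|^k$. So $s\otimes x_0^k$ is a bounded section of $V(k)$ on $\mathbb C^2$. By Riemann's extension theorem it extends to $\mathbb P^2$. This contradicts $H^0(V(k))=0$. ∎

## 5. Proof of Theorem D

We use two standard results.

* **Siu's theorem** [De, Ch. III]. The sets $E_\varepsilon(\varphi)$ where the Lelong number is at least $\varepsilon>0$ are analytic. The coefficient of an irreducible hypersurface in the Siu decomposition equals the Lelong number at almost every point of that hypersurface.
* **Uniform Skoda integrability** [Ze]. For a family of psh functions $p$ bounded in $L^1(2B)$, there are $\alpha,C>0$ with $\sup_Bp\le C$ and $\int_Be^{-\alpha p}\le C$.

By scaling we may assume $P\subset B$. For a weight $W$ on $P$, put
$$\mathcal I(W)=\inf\{\operatorname{avg}_P|f|^2W:\ f\in\mathcal O(P),\ f(0)=1\}.$$
If $H$ is pluriharmonic, then $\mathcal I(We^{-H})=e^{-H(0)}\mathcal I(W)$. In particular, adding a pluriharmonic function to $\varphi$ does not change the index.

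**Lemma 3.** *There are $\alpha,C>0$, depending only on $n$, with the following property. Let $\psi$ be psh on $3B$ with $\frac1{4\pi}\int_{3B}\Delta\psi\le m$. Then $\psi=H+p$ on $2B$, where $H$ is pluriharmonic, $p\le0$ on $B$, and $\int_Be^{-\alpha p/m}\le C$.* (If $m=0$, take $p=0$.)

*Proof.* We may assume $m=1$. Write $\psi=U+w$, where $U$ is the Newtonian potential of $\Delta\psi|_{3B}$ (logarithmic if $n=1$) and $w$ is harmonic. Then $\|U\|_{L^1(3B)}\le C$.

The functions $w_{j\bar k}=\psi_{j\bar k}-U_{j\bar k}$ are harmonic, and the measures $\psi_{j\bar k}$ have mass at most $C$. Convolving with a fixed radial bump function gives $|w_{j\bar k}|\le C$ on $2B$.

The Poincaré homotopy formula gives a real form $\gamma$ on $2B$ with $d\gamma=i\partial\bar\partial w$ and $|\gamma|\le C$. Hörmander's estimate gives $f$ with $\bar\partial f=\gamma^{0,1}$ and $\|f\|_{L^2(2B)}\le C$.

Then $H=w-2\operatorname{Im}f$ is pluriharmonic, and $p=\psi-H=U+2\operatorname{Im}f$ is psh with $\|p\|_{L^1(2B)}\le C$. Apply uniform Skoda integrability and move a constant from $p$ to $H$. ∎

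**Lemma 4.** *Let $P=B$, $0\le c<1$, $0<|w|<1$ and $W=|w+z_1|^{-2c}$. Then $\mathcal I(W)=1/Q_{n,c}(|w|^2)$, and the minimizer is bounded.*

*Proof.* Put $x=|w|^2$. The automorphism
$$\Phi(z)=\frac{(z_1+w,\ \sqrt{1-x}\,z')}{1+\bar wz_1}$$
of $B$ satisfies $\Phi(0)=(w,0)$ and $|\det\Phi'(0)|^2=(1-x)^{n+1}$. The map
$$f\mapsto(f\circ\Phi)\,(\det\Phi')\,(1+\bar wz_1)^c$$
is an isometry from the Bergman space with weight $|\zeta_1|^{-2c}$ onto the one with weight $W$.

In the first space the monomials form an orthogonal basis, and $\operatorname{avg}_B|\zeta_1|^{2k-2c}=\binom{k+n-c}n^{-1}$. So its reproducing kernel at $(w,0)$ is $\sum_k\binom{k+n-c}n(\zeta_1\bar w)^k$, which is bounded on $B$. Hence the minimizer is bounded, and
$$\mathcal I(W)^{-1}=(1-x)^{n+1}\sum_{k\ge0}\binom{k+n-c}nx^k.$$
Comparing coefficients of $y^n$ in $(1-y)^{c-k-1}=(1-y)^c(1-y)^{-k-1}$ gives
$$\binom{k+n-c}n=\sum_{j=0}^n(-1)^j\binom cj\binom{k+n-j}{n-j}.$$
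Since $\sum_k\binom{k+n-j}{n-j}x^k=(1-x)^{j-n-1}$, we obtain $\mathcal I(W)^{-1}=Q_{n,c}(x)$. ∎

We now prove the theorem.

**Step 1: comparison with means.** Where $\varphi(a)>-\infty$, put
$$D_t(a)=-\log L_\varphi(a,tP),\qquad J_t(a)=\operatorname{avg}_{a+tP}\varphi-\varphi(a).$$
The function $D_t+\varphi$ is upper semicontinuous by Montel's theorem and Fatou's lemma, so $D_t$ is measurable. Lemma 1 and Theorem B give
$$0\le D_t\le J_t.\tag{7}$$
Applying (1) to test functions shows that $t^{-2}J_t\,dV\to\Delta_P\varphi$ as distributions. By positivity, the convergence also holds as measures.

So the measures $t^{-2}D_t\,dV$ have locally bounded mass. It suffices to identify their limit along any sequence $t\to0$ for which it exists. Along such a sequence, let
$$\rho=\lim t^{-2}(J_t-D_t)\,dV.$$
Then $0\le\rho\le\Delta_P\varphi\le C\mu$.

**Step 2: $\rho$ is carried by the divisors.** Put $m_t(a)=t^{2-2n}\mu(a+3t\overline B)$. Apply Lemma 3 to $\varphi(a+tz)$ with $m=m_t(a)$. If $m_t(a)\le\alpha$, then
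$$J_t(a)-D_t(a)=\operatorname{avg}_Pp+\log\mathcal I(e^{-p})\le\operatorname{avg}_P(e^{-p}-1+p)\le Cm_t(a)^2.\tag{8}$$
The first inequality uses $f=1$ and $\log x\le x-1$. The second uses $e^{\lambda y}-1-\lambda y\le\lambda^2e^y$ for $0\le\lambda\le1$ and $y\ge0$.

The functions $m_t$ are upper semicontinuous. As $t\downarrow0$ they decrease to a fixed multiple of the Lelong number. By Dini's argument, $m_t\le C\varepsilon$ for small $t$ on any given compact subset of $\Omega\setminus E_\varepsilon(\varphi)$. Also, Fubini's theorem gives $t^{-2}m_t\,dV\to\operatorname{vol}(3B)\,\mu$.

Hence (8) yields $\rho\le C\varepsilon\mu$ on $\Omega\setminus E_\varepsilon(\varphi)$ for all small $\varepsilon$. So $\rho$ is carried by $\bigcup_kE_{1/k}(\varphi)$, which is $\mu_0$-null by Siu's theorem. Since $\rho\le C\mu$, the measure $\rho$ is carried by $\bigcup Z_j$. This proves part 1.

**Step 3: reduction to a tube.** Now let $P=B$, so that $\Delta_B\varphi=\pi\mu/(n+1)$. Let $\Lambda=\lim(\pi t^2)^{-1}D_t\,dV$. By Step 2, $\Lambda=\mu_0/(n+1)$ off $\bigcup Z_j$.

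It remains to compute $\Lambda$ on one divisor $Z=Z_j$, with coefficient $\nu$. Since $\Lambda\le\mu$, we may ignore analytic sets of codimension at least two. So we work near a regular point of $Z$, where
$$Z=\{g=0\},\qquad dg\ne0,\qquad\varphi=\nu\log|g|^2+\varphi'.$$
Primes will denote quantities attached to the psh function $\varphi'$. We have $\mu'(Z)=0$, and the Lelong number of $\varphi'$ vanishes at $\sigma_Z$-almost every point.

Every holomorphic function that is square integrable against $e^{-\varphi}$ is divisible by $g^{\lfloor\nu\rfloor}$. So replacing $\nu$ by $c=\{\nu\}$ leaves $D_t$ unchanged off $Z$, and we make this replacement.

Fix $\beta>1$ with $c\beta^2<1$. After discarding $Z\cap E_\varepsilon(\varphi')$ for a small $\varepsilon$ and shrinking the neighbourhood, we may assume that for small $t$,
$$m_t'\le\alpha(\beta-1)/\beta^2.\tag{9}$$

Let $U_t$ be the set of points at distance less than $t$ from $Z$. For $a\notin U_t$, the function $\log|g|^2$ is pluriharmonic on $a+tB$. Thus $D_t=D_t'\le J_t'$ off $U_t$, and this region contributes no mass on $Z$ in the limit. Also $t^{-2}1_{U_t}J_t'\,dV\to0$, because $\mu'(Z)=0$. Setting $X_t=D_t-J_t'$, it remains to prove
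$$(\pi t^2)^{-1}1_{U_t}X_t\,dV\longrightarrow F_n(c)\,\sigma_Z.\tag{10}$$

**Step 4: the limit in the tube.** Let $\mathbf n$ be a smooth unit normal field along $Z$. Parametrize $U_t$ by $a=b+tw\,\mathbf n(b)$, with $b\in Z$ and $w\in\mathbb C$, $|w|<1$. Then
$$dV=t^2(1+O(t))\,dA(w)\,d\sigma_Z(b).$$

Write $\varphi'(a+tz)=H_t+p_t$ as in Lemma 3, and put
$$g_t(z)=\frac{g(a+tz)}{t\,dg_b(\mathbf n)},\qquad W_t=|g_t|^{-2c}e^{-p_t}.$$
The definitions give
$$X_t(a)=-\log\mathcal I(W_t)-c\log|g_t(0)|^2-\operatorname{avg}_Bp_t.\tag{11}$$

Choose unitary coordinates with $\mathbf n(b)$ as first basis vector. Taylor's formula gives $g_t\to w+z_1$ in $C^1(2B)$ and $g_t(0)=w(1+O(t))$, uniformly in $(b,w)$.

Using $g_t$ as a coordinate, we see that $\int_B|g_t|^{-2c\beta^2}$ is bounded. Hölder's inequality, (9) and Lemma 3 then bound $W_t$ in $L^\beta(B)$. Moreover $W_t\ge1/9$ on $B$ for small $t$, since $|g_t|\le3$ and $p_t\le0$ there. Hence $\log\mathcal I(W_t)$ is bounded, and (11) gives
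$$|X_t|\le C+\big|\log|w|^2\big|.\tag{12}$$

Now fix $w\ne0$ and a point $b$ where $\varphi'$ has Lelong number zero. Then $m_t'(a)\le t^{2-2n}\mu'(b+4t\overline B)\to0$, so $p_t\to0$ in $L^1(B)$. Thus $W_t\to W=|w+z_1|^{-2c}$ in measure. By the $L^\beta$ bound, the convergence also holds in $L^1(B)$.

Testing with the bounded minimizer of Lemma 4 gives $\limsup\mathcal I(W_t)\le\mathcal I(W)$. Since $W_t\ge1/9$, Montel's theorem and Fatou's lemma give $\liminf\mathcal I(W_t)\ge\mathcal I(W)$. By (11) and Lemma 4,
$$X_t\longrightarrow\log\big(|w|^{-2c}Q_{n,c}(|w|^2)\big).$$
The integral of this limit against $dA(w)/\pi$ over the unit disc is $F_n(c)$. Dominated convergence, justified by (12), proves (10). ∎
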